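\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\hX}{\widehat X}
\newcommand{\lX}{\underline X}
\newcommand{\uX}{\overline X}
\newcommand{\lY}{\underline Y}
\newcommand{\uY}{\overline Y}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\av}{\mathrm{av}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Adaptive approximation of SDEs with rough coefficients]{Sharp error rates for adaptive strong approximation of SDEs with a H\"older diffusion coefficient or a distributional drift coefficient}
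\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the approximation at time $1$ of scalar stochastic differential equations (SDEs) whose diffusion coefficient is bounded, uniformly elliptic and $\theta$-H\"older continuous with $\theta\in(1/2,1)$. By a theorem of Gy\"ongy and R\'asonyi, the Euler scheme has the $L^p$-error rate $(2\theta-1)/(2p)$. We show that this rate can be improved by choosing the evaluation sites of the driving Brownian motion sequentially, and we determine the best possible improvement for an open and dense set of coefficients, which contains Weierstrass functions. Up to logarithmic factors, the optimal rate is $(2\theta-1)/(2\theta p)$ if the number of evaluations is bounded, and $\min\{1/(2\theta),(2\theta-1)/p\}$ if its mean is bounded. For $p\ge2$, the latter rate is twice the best rate for fixed sites.

The upper bounds are attained by an explicit algorithm that also returns an error certificate. The lower bounds hold for all sequential methods, even if these use integrals of the Brownian motion. As a consequence, we obtain the optimal rates for additive noise driven SDEs on the distributional part $\alpha\in(-1/2,0)$ of the Weierstra{\ss} scale of drift coefficients.
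\end{abstract}

\maketitle

\section{Introduction and main results}\label{S1}

Let $\theta\in(1/2,1)$ and consider the scalar stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\sigma(X_t)\,dW_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
where $x_0\in\R$, $W$ is a one-dimensional Brownian motion, and $\sigma$ belongs to the Banach space $C_b^\theta(\R)$ of bounded, $\theta$-H\"older continuous functions. This equation has a unique strong solution, see~\cite{YW71}.

We ask how many observations of $W$ are needed to approximate $X_1$, and whether it pays to choose them adaptively. A \emph{sequential method} observes
\[
\Bigl(W_t,\ \int_0^tW_s\,ds\Bigr)
\]
at sites $t=t_1,t_2,\dots\in[0,1]$ and returns an approximation $\hX$ after an almost surely finite number $\nu$ of observations. The first site is deterministic. Each further site, the decision to stop, and the output are measurable functions of the preceding observations. The sites need not increase. For $n\in\N$ we distinguish the classes
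\begin{itemize}
\item $\Ac_n^{\non}$ of methods that use at most $n$ deterministic sites,
\item $\Ac_n^{\mx}$ of sequential methods with $\nu\le n$,
\item $\Ac_n^{\av}$ of sequential methods with $\EE[\nu]\le n$.
\end{itemize}
For $p\in[1,\infty)$ and $*\in\{\non,\mx,\av\}$, the $n$-th minimal error is
\[
e_p^*(n)=\inf_{\hX\in\Ac_n^*}\EE\bigl[|X_1-\hX|^p\bigr]^{1/p}.
\]

We first recall what is known for the equation $dX_t=\mu(X_t)\,dt+dW_t$ with $\mu\in C_b^\alpha(\R)$ and $\alpha\in(0,1)$. The Euler scheme has every $L^p$-error rate below $(1+\alpha)/2$, see~\cite{BDG21}. Ellinger, M\"uller-Gronbach and Yaroslavtseva~\cite{EMGY25} proved that methods from $\Ac_n^{\non}$ cannot exceed the rate $(1+\alpha)/2$ if $\mu$ is the Weierstrass function
\begin{equation}\label{mua}
\mu_\alpha(x)=\sum_{j=1}^\infty2^{-\alpha j}\sin(2^jx),\quad x\in\R.
\end{equation}
Their proof transforms the equation into~\eqref{sde} with a coefficient of regularity $1+\alpha$. The range $\theta\in(1/2,1)$ thus continues their scale to $\alpha\in(-1/2,0)$. For H\"older exponents below $1/2$, a strong solution of~\eqref{sde} need not exist, even if $\inf\sigma>0$, see~\cite{B82}.

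For~\eqref{sde}, Gy\"ongy and R\'asonyi~\cite{GR11} showed that the Euler scheme with $n$ equidistant steps satisfies
\begin{equation}\label{GR}
\EE\bigl[|X_1-X^{\mathrm E}_{n,1}|^p\bigr]^{1/p}\le\frac{c}{n^{(2\theta-1)/(2p)}}.
\end{equation}
For distributional drift coefficients of regularity $\alpha\in(-1/2,0)$, Euler schemes with a mollified drift were analysed in~\cite{DGI22,CIP23,C26}. The $L^p$-error rates in~\cite{CIP23,C26} are below $1/(6p)$.

Sequential methods are known to improve the rate for the one-dimensional squared Bessel process~\cite{HH17}, for drift coefficients with finitely many jumps~\cite{Y22}, and for certain systems with smooth coefficients~\cite{MGY18}. See~\cite{MGY24} for a survey. In the two scalar cases, the equation is irregular at finitely many points, and extra evaluations are spent when the solution is close to them. This strategy is not available for a coefficient that is equally rough everywhere. The general lower bounds for sequential methods in~\cite{HHM19} do not apply either, since they require smoothness on some interval.

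In this article we determine all three minimal errors, up to logarithmic factors, for such coefficients. Write $\osc_Af=\sup_Af-\inf_Af$. Let $\Sigma^\theta$ be the set of all $\sigma\in C_b^\theta(\R)$ with $\inf\sigma>0$ and
\begin{equation}\label{osc}
\inf_{y\in\R}\ \inf_{r\in(0,1]}r^{-\theta}\osc_{[y,y+r]}\sigma>0.
\end{equation}
Conditions of this type are known as anti-H\"older conditions, see e.g.~\cite{CN11}. The set $\Sigma^\theta$ is open and dense among the functions $\sigma\in C^\theta_b(\R)$ with $\inf\sigma>0$, and it contains $\lambda+\mu_\theta$ for large $\lambda$, see Lemmas~\ref{generic} and~\ref{weier}. Put
\begin{equation}\label{rates}
r_p^{\non}=\frac{2\theta-1}{2p},\qquad
r_p^{\mx}=\frac{2\theta-1}{2\theta p},\qquad
r_p^{\av}=\min\Bigl\{\frac1{2\theta},\frac{2\theta-1}{p}\Bigr\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm1}
Let $\sigma\in\Sigma^\theta$ and $p\in[1,\infty)$. Then there exist $c_1,c_2,q\in(0,\infty)$ such that for all $n\in\N$ and all $*\in\{\non,\mx,\av\}$,
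\begin{equation}\label{main}
\frac{c_1}{n^{r_p^*}}\le e_p^*(n)\le\frac{c_2\,(\ln(n+1))^q}{n^{r_p^*}}.
\end{equation}
The upper bounds are attained by explicit methods that use only point evaluations of $W$.
\end{theorem}

The first rate is the one in~\eqref{GR} and serves as the benchmark. We always have $r_p^{\non}<r_p^{\mx}<r_p^{\av}$, and for $p\ge2$ we have $r_p^{\av}=2r_p^{\non}$. The rate $r_1^{\av}$ is not monotone in the regularity. It exceeds $1/2$ for $\theta>3/4$, attains its maximum $(\sqrt5-1)/2$ at $\theta=(1+\sqrt5)/4$, and decreases to $1/2$ as $\theta\uparrow1$.

The dependence on $p$ comes from a heavy tail, which we also identify.

\begin{theorem}\label{thm2}
Let $\sigma\in\Sigma^\theta$ and $b=1-1/(2\theta)$. Then there exist $c_1,c_2,c_3,q\in(0,\infty)$ such that for all $n\in\N$ and all $D$ with $n^{-1/(2\theta)}\le D\le c_3$,
\[
\frac{c_1}{(nD^{2\theta})^b}\le\inf_{\hX\in\Ac_n^{\mx}}\PP\bigl(|X_1-\hX|>D\bigr)\le\frac{c_2\,(\ln(n+1))^q}{(nD^{2\theta})^b}.
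\]
\end{theorem}

Next we turn to equations with drift. For $\alpha\in(-1/2,0)$, the series~\eqref{mua} converges as a distribution, and the corresponding SDE is understood through its scale function, see Section~\ref{S3}.

\begin{theorem}\label{thm3}
Theorems~\ref{thm1} and~\ref{thm2} remain valid for the solutions of the following SDEs with $X_0=x_0$.
\begin{itemize}
\item[(i)] $dX_t=\mu_\alpha(X_t)\,dt+dW_t$, where $\alpha\in(-1/2,0)$ and $\theta=1+\alpha$.
\item[(ii)] $dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t$, where $\sigma\in\Sigma^\theta$ and $\mu$ is measurable and bounded with $\sup_{y\in\R}|\int_0^y\mu/\sigma^2|<\infty$.
\end{itemize}
\end{theorem}

In case~(i), the optimal $L^p$-error rate in terms of the mean number of evaluations is therefore $\min\{1/(2+2\alpha),(1+2\alpha)/p\}$.

Finally, for $p>1$ the rate in~\eqref{GR} can be improved without assuming ellipticity or~\eqref{osc}.

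\begin{theorem}\label{thm4}
Let $\sigma\in C_b^\theta(\R)$ and $p\in[1,\infty)$. Then there exist $c,q\in(0,\infty)$ such that for all $n\in\N$,
\[
e_p^{\av}(n)\le\frac{c\,(\ln(n+1))^q}{n^{r}},\qquad r=\min\Bigl\{\theta-\frac12,\ \frac{2\theta-1}{(3-2\theta)p}\Bigr\}.
\]
\end{theorem}

We do not claim that Theorem~\ref{thm4} is sharp. The worst case rates of sequential methods over all of $C_b^\theta(\R)$ remain open, and Theorem~\ref{thm1} bounds them from above. We have not optimized the logarithmic factors.

The proofs rest on the behaviour of two solutions driven by the same Brownian motion. Under~\eqref{osc}, a gap of size $d$ between them doubles or halves within a time of order $d^{2-2\theta}$. Most small errors thus disappear by coalescence, while a few become large. Resolving a time interval of length $\eps^{2-2\theta}$ to accuracy $\eps$ takes about $\eps^{-2\theta}$ evaluations. The expected number of such intervals in which an error $\eps$ changes $X_1$ by $D$ is of order $(\eps/D)^{2\theta-1}$.

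Our algorithm has to find these intervals without knowing $X$. It encloses $X$ between two perturbed Euler schemes and always bisects the \emph{last} interval at whose start the enclosure was narrow. Enclosing a monotone random evolution by two trajectories is an idea familiar from~\cite{PW96}. For the lower bounds we show that no method can resolve these intervals more cheaply. As in~\cite{EMGY25}, we condition on values and integrals of $W$ on a grid. We then adapt a covariance argument for decision trees due to O'Donnell and Servedio~\cite{OS07}, see also~\cite{SS10}.

Section~\ref{S2} fixes the notation. In Section~\ref{S3} we reduce Theorem~\ref{thm3} to the driftless case. Section~\ref{S4} collects estimates for pairs of solutions and for the Euler scheme. The upper bounds, including Theorem~\ref{thm4}, are proven in Section~\ref{S5}, and the lower bounds in Section~\ref{S6}. The Appendix contains a non-degeneracy lemma and the facts on condition~\eqref{osc}.

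\section{Notation}\label{S2}

We put
\[
a=2\theta-1,\qquad\gamma=2-2\theta=1-a,
\]
and we write $[\sigma]$ for the $\theta$-H\"older seminorm of $\sigma$. The letters $c,C$ denote positive constants that may depend on $\theta$, $\sigma$ and $p$ and may change between occurrences. Two quantities satisfy $A\asymp B$ if $cB\le A\le CB$.

We extend $W$ to $[0,\infty)$ and denote its augmented filtration by $(\Fc_t)$. Let $\varphi_{s,t}(y)$ be the value at time $t$ of the solution of $dY=\sigma(Y)\,dW$ started at time $s$ in $y$. For $J=[s,t]$ we write $\varphi_J=\varphi_{s,t}$.

Two solutions that are ordered at some time remain ordered almost surely, and they remain equal once they have met, see~\cite[Propositions 5.2.13 and 5.2.18]{KS91}. We apply this to at most countably many solutions at a time and discard the exceptional null set. A \emph{pair} consists of two solutions $Y\le Y'$. Its \emph{gap} $\Delta=Y'-Y$ is a continuous non-negative martingale with $d\langle\Delta\rangle_t=(\sigma(Y'_t)-\sigma(Y_t))^2\,dt$.

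\section{The transformation}\label{S3}

In case~(i) of Theorem~\ref{thm3}, put $\sigma=1$ and
\[
V(x)=-\sum_{j=1}^\infty2^{-\theta j}\cos(2^jx),
\]
so that $V'=\mu_\alpha$ in the sense of distributions. In case~(ii), put $V(x)=\int_0^x\mu/\sigma^2$. In both cases $V$ is bounded and continuous, and
\[
G(x)=\int_0^xe^{-2V(y)}\,dy
\]
is a bi-Lipschitz bijection of $\R$. The solution is $X=G^{-1}(Y)$, where
\begin{equation}\label{trans}
dY_t=\widetilde\sigma(Y_t)\,dW_t,\qquad Y_0=G(x_0),\qquad\widetilde\sigma=(G'\sigma)\circ G^{-1}.
\end{equation}
In case~(ii) this follows from the It\^o formula for functions with a Lipschitz continuous derivative. In case~(i) it is the usual meaning of the equation, see~\cite{BC01}, and we take it as the definition.

\begin{lemma}\label{lemtrans}
In both cases, $\widetilde\sigma\in\Sigma^\theta$.
\end{lemma}

\begin{proof}
Since the oscillation is monotone in the interval, it suffices to check~\eqref{osc} for small $r$. The set $\Sigma^\theta$ is therefore invariant under bi-Lipschitz changes of the variable, and it remains to show that $G'\sigma\in\Sigma^\theta$.

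In case~(i), $V\in C_b^\theta(\R)$ satisfies~\eqref{osc} by Lemma~\ref{weier}, and $v\mapsto e^{-2v}$ is bi-Lipschitz on the range of $V$. In case~(ii), $G'$ is Lipschitz continuous, bounded, and bounded away from zero. Hence $G'\sigma\in C_b^\theta(\R)$ and $\osc_{[y,y+r]}(G'\sigma)\ge cr^\theta-Cr$.
\end{proof}

Applying $G$ or $G^{-1}$ to the output of a method leaves its cost unchanged and changes its error by a bounded factor. Thus Theorem~\ref{thm3} follows from Lemma~\ref{lemtrans} and Theorems~\ref{thm1} and~\ref{thm2}, applied to~\eqref{trans}. For Theorem~\ref{thm2} we use here that its proof below covers $D\ge cn^{-1/(2\theta)}$ for any fixed $c>0$.

\section{Preliminary estimates}\label{S4}

We start with the time scale on which a gap changes.

\begin{lemma}\label{exit}
Let $\sigma\in\Sigma^\theta$. There exists $D_1\in(0,1]$ such that for every pair with deterministic initial values and $\Delta_0=d\in(0,D_1]$, the exit time $T$ of $\Delta$ from $(d/2,2d)$ satisfies $\EE[T]\le Cd^\gamma$.
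\end{lemma}

\begin{proof}
Let $c_0$ be the infimum in~\eqref{osc} and choose $m\in\N$ with $c_0m^\theta\ge1+[\sigma]$. Let $y\in\R$ and $0<r\le1/m$. There are two points in $[y,y+mr]$ at which the values of $\sigma$ differ by at least $c_0(mr)^\theta$. Connect them by at most $m$ steps of length $r$ and one shorter step. The shorter step changes $\sigma$ by at most $[\sigma]r^\theta$. Hence there exists $v\in[y,y+mr]$ with
\[
|\sigma(v+r)-\sigma(v)|\ge r^\theta/m.
\]

Fix $\delta\in(0,1/4)$ with $2[\sigma]\delta^\theta\le1/(2m)$, and start a pair in $(y,y+r)$. By Brownian scaling, the event
\[
\bigl\{|y+\sigma(y)W_t-v|\le\delta r/2\ \text{ for all }t\in[r^2/2,r^2]\bigr\}
\]
has a probability of at least $2c_1>0$, uniformly in $y$ and $r$. By Doob's inequality,
\[
\EE\Bigl[\sup_{t\le r^2}|Y_t-y-\sigma(y)W_t|^2+\sup_{t\le r^2}|Y'_t-y-r-\sigma(y)W_t|^2\Bigr]\le Cr^{2+2\theta}.
\]
So if $r\le r_0$ with a suitable $r_0>0$, then with probability at least $c_1$ the above event occurs and both deviations are at most $\delta r/2$ on $[0,r^2]$. In that case the gap stays in $(r/2,2r)$ up to time $r^2$, and $|\sigma(Y_t')-\sigma(Y_t)|\ge r^\theta/(2m)$ on $[r^2/2,r^2]$.

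Now let $d\le D_1=r_0/2$, put $u_j=4jd^2$, and let $T'$ be the exit time of $\Delta$ from $(d/4,4d)$. On $\{T>u_j\}$ we apply the preceding estimate at time $u_j$ with $r=\Delta_{u_j}$. This yields
\[
\EE\bigl[\langle\Delta\rangle_{u_{j+1}\wedge T'}-\langle\Delta\rangle_{u_j\wedge T'}\bigr]\ge c\,d^{2+2\theta}\,\PP(T>u_j).
\]
Since $\EE[\langle\Delta\rangle_{T'}]\le9d^2$, we get $\EE[T]\le4d^2\sum_{j\ge0}\PP(T>u_j)\le Cd^{2-2\theta}$.
\end{proof}

\begin{lemma}\label{escape}
Let $\sigma\in\Sigma^\theta$. There exists $C_1\in(0,\infty)$ such that for all $0<d\le D\le D_1$ and every pair with deterministic initial values, $\Delta_0=d$ and coalescence time $T_0$,
\begin{itemize}
\item[(i)] $\PP(\Delta_u\ge D/2)\ge c\,d/D$ for all $u\in[C_1D^\gamma,2C_1D^\gamma]$,
\item[(ii)] $\EE[\min(T_0,2C_1D^\gamma)]\le Cd^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $J\in\N_0$ with $D'=2^Jd\in[D,2D)$. Observe the gap whenever it has doubled or halved, until it reaches $D'$. This gives a random walk on $\{2^jd\mid j\le J\}$ that moves up with probability $1/3$. For $j<J$, its expected number of visits to $2^jd$ is at most $3\min(1,2^{-j})$.

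Let $\zeta$ be the total duration of the walk and let $A$ be the event that it reaches $D'$. Then $\PP(A)=d/D'$. After a step that starts in $2^jd$, the conditional probability of $A$ is at most $2^{j+1}d/D'$. Lemma~\ref{exit} therefore gives
\begin{align*}
\EE[\zeta]&\le C\sum_{j<J}\min(1,2^{-j})(2^jd)^\gamma\le Cd^\gamma,\\
\EE[\zeta1_A]&\le C\sum_{j<J}\min(1,2^{-j})(2^jd)^\gamma\,\frac{2^jd}{D'}\le CD^\gamma\frac d{D'}.
\end{align*}
By the second estimate, $\PP(A\cap\{\zeta\le C_1D^\gamma\})\ge d/(2D')$ if $C_1$ is large. On $A^c$ we have $T_0=\zeta$. Hence the expectation in~(ii) is at most $Cd^\gamma+2C_1D^\gamma d/D'\le Cd^\gamma$.

For a pair with initial gap $D'$, the function $f(v)=\EE[\Delta_v^2]$ satisfies $f(v)\le D'^2+[\sigma]^2\int_0^vf^\theta$. Thus $f(v)^{1-\theta}\le D'^\gamma+[\sigma]^2v$, and $f(v)\le CD^2$ for $v\le2C_1D^\gamma$. Since $\EE[\Delta_v]=D'$, the Paley--Zygmund inequality yields $\PP(\Delta_v\ge D'/2)\ge c$ for these $v$. The strong Markov property at $\zeta$ now gives~(i).
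\end{proof}

The next estimate requires neither ellipticity nor~\eqref{osc}.

\begin{lemma}\label{euler}
Let $\sigma\in C^\theta_b(\R)$. There exists $C_0\in[1,\infty)$ with the following property. Let $w\in(0,1]$, let $J$ be an interval of length $w^\gamma$, and let $E_J(y)$ be the final value of an Euler scheme on $J$ with initial value $y$ and step size at most $w^2$. Then for all $q\ge2$, $M\ge C_0q^{1/\gamma}$ and $y\in\R$,
\[
\PP\bigl(\varphi_J(y-Mw)\le E_J(y)\le\varphi_J(y+Mw)\bigr)\ge1-2\cdot4^{-q}.
\]
\end{lemma}

\begin{proof}
Let $J=[s,t]$ and let $Z$ be the difference between the time-continuous Euler scheme and the solution started in $y\pm Mw$. Put $u=w^{-1}\sup_{v\in J}\|Z_v-Z_s\|_{L^q}<\infty$. Continuous martingales $N$ with $N_0=0$ satisfy $\|N_v\|_{L^q}\le2\sqrt q\,\|\langle N\rangle_v^{1/2}\|_{L^q}$, see~\cite{CK91}. In particular, the Euler scheme moves by at most $C\sqrt q\,w$ in $L^q$ within one step. Applying the same inequality to $Z-Z_s$ and using $|J|^{1/2}w^\theta=w$, we obtain
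\[
u\le C\sqrt q\,(u+M+\sqrt q)^\theta.
\]
If $u>M/4$, then $u+M+\sqrt q\le9u$ and hence $u\le Cq^{1/\gamma}$. This is a contradiction if $C_0$ is large. Thus $u\le M/4$, and $\PP(|Z_t-Z_s|\ge Mw)\le4^{-q}$ by Markov's inequality. Outside this event, $Z_t$ and $Z_s$ have the same sign.
\end{proof}

\section{Proof of the upper bounds}\label{S5}

It suffices to consider large $n$. Put
\[
\ell=\ln n,\qquad M=\lceil C_0(6\ell)^{1/\gamma}\rceil,\qquad w_k=2^{-k/\gamma},\qquad N_k=\lceil w_k^{-2\theta}\rceil
\]
for $k\in\N_0$, and let $k_*=\min\{k\mid2N_{k+1}\ge n\}$. Then $w_{k_*}\asymp n^{-1/(2\theta)}$. A dyadic interval $J\subset[0,1]$ of length $2^{-k}$ is said to have level $k$. For such an interval we put $w_J=w_k$, and we let $E_J$ be the Euler scheme on $J$ with $N_k$ equal steps. Its step size is at most $w_k^2$.

Let $\Omega_n$ be the event that $\sup_{t\le1}|X_t-x_0|\le\ell$ and that
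\begin{equation}\label{good}
\varphi_J(y-Mw_J)\le E_J(y)\le\varphi_J(y+Mw_J)
\end{equation}
for all $J$ of level at most $k_*$ and all $y\in w_J\Z$ with $|y-x_0|\le\ell+M+1$. There are at most $Cn^3$ such pairs $(J,y)$. Lemma~\ref{euler} with $q=6\ell$ and the exponential martingale inequality yield
\begin{equation}\label{bad}
\PP(\Omega_n^c)\le Cn^{-5}.
\end{equation}

We associate an \emph{enclosure} $(\lX,\uX)$ with every partition of $[0,1]$ into dyadic intervals of level at most $k_*$. Put $\lX_0=\uX_0=x_0$. For an interval $J=[s,t]$ of the partition, put
\[
\lX_t=\Pi\bigl(E_J(\lfloor\lX_s\rfloor_J-Mw_J)\bigr),\qquad\uX_t=\Pi\bigl(E_J(\lceil\uX_s\rceil_J+Mw_J)\bigr).
\]
Here $\lfloor\cdot\rfloor_J$ and $\lceil\cdot\rceil_J$ round to $w_J\Z$, and $\Pi$ is the projection onto $[x_0-\ell,x_0+\ell]$. On $\Omega_n$, induction using~\eqref{good} and comparison gives
\begin{equation}\label{encl}
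\varphi_J(\lfloor\lX_s\rfloor_J-2Mw_J)\le\lX_t\le X_t\le\uX_t\le\varphi_J(\lceil\uX_s\rceil_J+2Mw_J).
\end{equation}
Note that $\Pi$ fixes $X_t$ on $\Omega_n$ and can only move the two bounds towards it. The inequalities~\eqref{encl} hold for all partitions simultaneously, so the partition may depend on the whole path of $W$.

We say that an enclosure has the \emph{output} $\hX_n=(\lX_1+\uX_1)/2$ and the \emph{width} $\delta_n=|\uX_1-\lX_1|$. By~\eqref{bad} and~\eqref{encl}, however the partition is chosen,
\begin{equation}\label{cert}
|\hX_n-x_0|\le\ln n,\qquad\delta_n\le2\ln n,\qquad\PP(|X_1-\hX_n|>\delta_n)\le Cn^{-5}.
\end{equation}
Thus the width is a computable error certificate. We first consider uniform partitions.

\begin{prop}\label{uniform}
Let $\sigma\in C_b^\theta(\R)$. There is an enclosure based on at most $n$ deterministic sites such that $\PP(\delta_n>D)\le C\ell^Cn^{-a/2}D^{-1}$ for all $D\in(0,1]$.
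\end{prop}

\begin{proof}
Take all intervals of level $k$, where $k$ is maximal with $2^kN_k<n$. Then $k\le k_*$ and $w_k\asymp n^{-1/2}$. Start two solutions in $x_0$, and move each of them outwards by $3Mw_k$ at the beginning of every interval. By~\eqref{encl}, they contain the enclosure on $\Omega_n$. Their expected gap at time $1$ is $6Mw_k2^k=6Mw_k^a$. Markov's inequality and~\eqref{bad} finish the proof.
\end{proof}

From now on until Proposition~\ref{adaptive}, let $\sigma\in\Sigma^\theta$. Put $K=(C_2M\ell)^{1/a}$, where the constant $C_2\ge1$ is chosen in Lemma~\ref{inflated}. Call an interval $J=[s,t]$ of a partition \emph{tight} if
\[
\uX_s-\lX_s\le Kw_J.
\]
The first interval is always tight.

\medskip
\noindent\textbf{Algorithm.} Start with the partition $\{[0,1]\}$, at cost $1$, and repeat the following steps.
\begin{itemize}
\item[1.] Compute the enclosure of the current partition and select its last tight interval. Let $k$ be the level of this interval.
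\item[2.] If adding $2N_{k+1}$ to the cost would bring it above $n$, stop. Otherwise add this amount, bisect the interval, and evaluate $W$ on the Euler grids of the two halves.
\end{itemize}
Return the output and the width of a narrowest enclosure found.
\medskip

The algorithm belongs to $\Ac_n^{\mx}$, and it never bisects an interval of level $k_*$. A direct implementation takes $O(n^2)$ arithmetic operations and evaluations of $\sigma$.

The partitions produced by the algorithm are not adapted to $(\Fc_t)$. We therefore compare their enclosures with adapted processes that do not depend on the partition. For a time $r$ and $\Delta\ge0$ put
\[
\omega(r,\Delta)=\max\{w_j\mid j\le k_*,\ r\in2^{-j}\Z,\ Kw_j\le\Delta\},
\]
with $\max\emptyset=0$. An \emph{inflated pair} started at time $s$ is a right-continuous process $(\lY,\uY)$ with gap $\Delta=\uY-\lY$ that evolves as follows. Between the times $r\in2^{-k_*}\Z$, it is a pair of solutions. At each such time $r>s$, both components are moved outwards by $3M\omega(r,\Delta_{r-})$. This is a time-inhomogeneous Markov process, and the gap is absorbed at zero.

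\begin{lemma}\label{inflated}
If $C_2$ and $n$ are large enough, then every inflated pair with deterministic starting time, deterministic initial values and initial gap $d$, where $0<d\le D\le D_1$, has the following properties.
\begin{itemize}
\item[(i)] The gap reaches $[D,\infty)$ with probability at most $(4d/D)^{1-1/\ell}$.
\item[(ii)] The expected time until the gap leaves $(0,D)$ is at most $Cd^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
We divide time into stages. Suppose that a stage begins at a stopping time $S$ with $\Delta_S=z\in(0,D_1]$. Let $\Delta^0$ be the gap of the ordinary pair started in $(\lY_S,\uY_S)$, so that $\Delta^0\le\Delta$. The stage ends at
\[
T=\inf\{t>S\mid\Delta^0_t\notin(z/2,2z)\text{ or }\Delta_t>4z\}.
\]
In the following computation, expectations are conditional on $\Fc_S$. By Lemma~\ref{exit}, $\EE[T-S]\le Cz^\gamma$. The jumps of $\Delta$ in $(S,T]$ add up to at most
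\[
6M\sum_{j:\,Kw_j\le4z}w_j\bigl(1+2^j(T-S)\bigr)\le CM\Bigl(\frac zK+\Bigl(\frac zK\Bigr)^a(T-S)\Bigr).
\]
Since $a+\gamma=1$, the expectation of this sum is at most $\eta z$ with $\eta=CMK^{-a}$. Choose $C_2$ such that $\eta\le\gamma/(200\ell)$.

Put $U=\Delta_T/z$ and $U^0=\Delta^0_T/z$. By optional stopping, $\EE[U^0]=1$ and $\EE[U]\le1+\eta$. If $|U-1|<1/4$, then $U^0=1/2$ and so $U-U^0>1/4$. As $U\ge U^0$, this event has probability at most $4\eta\le1/2$. For $\beta\in[\gamma,1-1/\ell]$ and $u\ge0$, Taylor's formula and concavity give
\[
u^\beta\le1+\beta(u-1)-\frac{\gamma(1-\beta)}{50}\,1_{\{|u-1|\ge1/4\}}.
\]
Consequently,
\begin{equation}\label{stage}
\EE[U^\beta]\le1-\frac{\gamma(1-\beta)}{200}.
\end{equation}

Let $z_0=d,z_1,\dots$ be the gaps at the beginnings of the successive stages, and terminate the sequence once $z_j\ge D$. By~\eqref{stage} with $\beta=\gamma$, the expected sum of $z_j^\gamma$ over all stages performed is at most $Cd^\gamma$. Hence the expected total duration of these stages is at most $Cd^\gamma$. If the sequence does not terminate, then $z_j\to0$. Since the gap is at most $4z_j$ before stage $j$ ends, it is then absorbed at zero at the limit of the stage times. This proves~(ii).

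It also shows that the gap can reach $[D,\infty)$ only if $z_j\ge D/4$ for some $j$. By~\eqref{stage}, the terminated sequence $z_j^{1-1/\ell}$ is a non-negative supermartingale. The maximal inequality gives~(i).
\end{proof}

For a dyadic interval $I=[s,t]$ of level at most $k_*$, consider the inflated pair started at time $s$ in
\[
\lY_s=X_s-(K+3M)w_I,\qquad\uY_s=X_s+(K+3M)w_I.
\]
Call $I$ \emph{$D$-sensitive} if the gap of this pair at time $1$ exceeds $D$. This event is defined without reference to the algorithm.

\begin{lemma}\label{sens}
Let $D\in(0,D_1]$.
\begin{itemize}
\item[(i)] On $\Omega_n$, the last tight interval of any enclosure of width greater than $D$ is $D$-sensitive.
\item[(ii)] For $k\le k_*$, the expected number of $D$-sensitive intervals of level $k$ is at most $CK\ell\,(w_k/D)^a$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $I=[s,t]$ be the last tight interval. Since $X_s\in[\lX_s,\uX_s]$, we have
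\[
\lY_s\le\lX_s-3Mw_I,\qquad\uY_s\ge\uX_s+3Mw_I.
\]
By~\eqref{encl} and comparison, $[\lX_t,\uX_t]\subset[\lY_{t-},\uY_{t-}]$. Suppose that this inclusion holds at the left endpoint $r$ of a later interval $J$ of the partition. As $J$ is not tight,
\[
Kw_J<\uX_r-\lX_r\le\Delta_{r-}.
\]
Hence $\omega(r,\Delta_{r-})\ge w_J$, and both components are moved outwards by at least $3Mw_J$ at time $r$. By~\eqref{encl}, the inclusion holds at the right endpoint of $J$ as well. Induction yields $\Delta_1\ge\uX_1-\lX_1>D$.

(ii) Let $I=[s,t]$ have level $k$, and put
\[
D_I=\max\bigl\{D,\ c_0((1-s)/\ell)^{1/\gamma}\bigr\}
\]
with a small constant $c_0\le D_1$. Suppose that $I$ is $D$-sensitive. Then either the gap reaches $[D_I,\infty)$, or else $D_I>D$ and the gap stays in $(0,D_I)$ for the time $1-s=\ell(D_I/c_0)^\gamma$.

By Lemma~\ref{inflated}(ii) and Markov's inequality, the gap stays in $(0,D_I)$ during a period of length $CD_I^\gamma$ with conditional probability at most $1/2$. So the second alternative has probability at most $n^{-6}$ if $c_0$ is small. We bound the first alternative by Lemma~\ref{inflated}(i) with $d=2(K+3M)w_k$; if $d>D_I$, there is nothing to prove. Since $d/D_I\ge c/n$, we have $(d/D_I)^{-1/\ell}\le C$. Altogether,
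\[
\PP(I\text{ is $D$-sensitive})\le CKw_k/D_I.
\]
Because $1/\gamma>1$, the sum of these probabilities over all $I$ of level $k$ is at most
\[
CKw_k2^k\int_0^\infty\frac{du}{\max\{D,c_0(u/\ell)^{1/\gamma}\}}\le CKw_k^a\,\ell\,D^{\gamma-1}.\qedhere
\]
\end{proof}

\begin{prop}\label{adaptive}
Let $\sigma\in\Sigma^\theta$. The width returned by the algorithm satisfies $\PP(\delta_n>D)\le C\ell^Cn^{-a/(2\theta)}D^{-a}$ for all $D\in(0,1]$.
\end{prop}

\begin{proof}
We may assume that $D\le D_1$. On $\Omega_n\cap\{\delta_n>D\}$, every enclosure computed has width greater than $D$. By Lemma~\ref{sens}(i), every selected interval is then $D$-sensitive. The selected intervals are distinct. When the algorithm stops, their bisection costs, including that of the last one, add up to at least $n$. By Markov's inequality and Lemma~\ref{sens}(ii),
\[
\PP(\Omega_n\cap\{\delta_n>D\})\le\frac Cn\sum_{k\le k_*}w_k^{-2\theta}K\ell\Bigl(\frac{w_k}D\Bigr)^a\le\frac{CK\ell}{n\,w_{k_*}D^a}.
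\]
It remains to use $w_{k_*}\asymp n^{-1/(2\theta)}$ and~\eqref{bad}.
\end{proof}

We now pass from bounds for the width to $L^p$-errors.

\begin{lemma}\label{doubling}
Let $b\in(0,1/2)$ and $s\in(0,1]$. Suppose that for all large $n$ there is a method in $\Ac^{\mx}_n$ that returns $\hX_n$ and $\delta_n$ satisfying~\eqref{cert} and
\[
\PP(\delta_n>D)\le C\ell^Cn^{-b}D^{-s},\quad D\in(0,1].
\]
Then for all $p\ge1$ and all large $n$,
\[
\EE\bigl[|X_1-\hX_n|^p\bigr]^{1/p}\le\frac{C\ell^C}{n^{b/p}},\qquad e_p^{\av}(n)\le\frac{C\ell^C}{n^{\min\{b/s,\ b/((1-b)p)\}}}.
\]
\end{lemma}

\begin{proof}
By~\eqref{cert} and the Cauchy--Schwarz inequality, the event $\{|X_1-\hX_n|>\delta_n\}$ contributes at most $C\ell^pn^{-5/2}$ to the $p$-th moment of the error. Integrating the tail bound gives $\EE[\delta_n^p]\le C\ell^Cn^{-b}$, and the first claim follows.

For the second claim put
\[
m_j=2^jn,\qquad d_j=(m_j^{1-b}/n)^{1/s},\qquad J=\min\{j\mid d_j\ge1\}.
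\]
Then $J\le C\ell$ and $m_J\asymp n^{1/(1-b)}$. Run the methods with budgets $m_0,m_1,\dots$ successively. Stop at the first $j<J$ with $\delta_{m_j}\le d_j$, or otherwise at $j=J$, and return the last output.

By the choice of $d_{j-1}$, run $j$ takes place with probability at most $C\ell^Cn/m_j$. So the expected cost is at most $C\ell^Cn$. If we stop after run $j$, then $\delta_{m_j}\le C\ell\,d_j$. The $p$-th moment of the error is therefore at most
\[
C\ell^C\Bigl(\sum_{j=0}^Jd_j^p\,\frac n{m_j}+n^{-5/2}\Bigr).
\]
The summands form a geometric sequence. Its first term is $n^{-bp/s}$, and its last term is of order $n^{-b/(1-b)}\ge n^{-1}$. Replacing $n$ by $\lfloor n/(C\ell^C)\rfloor$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4} and of the upper bounds in Theorems~\ref{thm1} and~\ref{thm2}]
Proposition~\ref{uniform} and Lemma~\ref{doubling} with $b=a/2$ and $s=1$ give the upper bound for $e_p^{\non}(n)$. They also give Theorem~\ref{thm4}, since $b/(1-b)=a/(3-2\theta)$.

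Proposition~\ref{adaptive} and Lemma~\ref{doubling} with $b=a/(2\theta)$ and $s=a$ give the upper bounds for $e_p^{\mx}(n)$ and $e_p^{\av}(n)$, since now $b/s=1/(2\theta)$ and $b/(1-b)=a$. The upper bound in Theorem~\ref{thm2} follows from Proposition~\ref{adaptive} and~\eqref{cert}.
\end{proof}

\section{Proof of the lower bounds}\label{S6}

Throughout this section, $\sigma\in\Sigma^\theta$. All lower bounds are consequences of the following estimate.

\begin{prop}\label{lower}
There exist $c_*,D_0\in(0,1]$ with the following property. Let $0<\eps\le D\le D_0$, and let $\hX$ be a sequential method that satisfies one of the conditions
\begin{itemize}
\item[(a)] the sites are deterministic and $\nu\le c_*\eps^{-2}D^\gamma$,
\item[(b)] $\nu\le c_*\eps^{-2\theta}$,
\item[(c)] $\EE[\nu]\le c_*\eps^{-1}D^{-a}$.
\end{itemize}
Then $\PP(|X_1-\hX|\ge D/4)\ge c\,(\eps/D)^a$.
\end{prop}

We prepare the proof with three lemmas on a single time interval. Let $\kappa\in(0,1]$ be a small constant, to be fixed in Lemma~\ref{block}. Until then, all constants are independent of $\kappa$. Assume that $\kappa\eps^{-2\theta}\ge1$ and put
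\[
h=\eps^2,\qquad N=\lceil\kappa\eps^{-2\theta}\rceil,\qquad\tau=Nh,\qquad\rho^2=N\eps^{2+2\theta}.
\]
Then $\kappa\eps^\gamma\le\tau\le2\kappa\eps^\gamma$ and $\kappa\eps^2\le\rho^2\le2\kappa\eps^2$.

Fix an interval $I=[s,t]\subset[0,1]$ of length $\tau$. Divide it into $N$ \emph{cells} $[s_i,s_i+h]$, and put $B^i_u=W_{s_i+u}-W_{s_i}$ for $u\in[0,h]$. Let $\Hc$ be the $\sigma$-field generated by
\[
\Fc_s,\qquad\Bigl(B^i_h,\ \int_0^hB^i_u\,du\Bigr)_{1\le i\le N},\qquad(W_u-W_t)_{u\ge t}.
\]
Given $\Hc$, the processes $B^1,\dots,B^N$ are independent, and the law of $B^i$ depends only on its own endpoint and integral.

Let $Y$ be the time-continuous Euler scheme on these cells with $Y_s=X_s$. The values $Y_{s_i}$ and $Y_t$ are $\Hc$-measurable. Put
\[
\xi_i=\int_0^h\bigl(\sigma(Y_{s_i}+\sigma(Y_{s_i})B^i_u)-\sigma(Y_{s_i})\bigr)\,dB^i_u,\qquad\bar\xi_i=\xi_i-\EE[\xi_i\,|\,\Hc].
\]
Since $\xi_i$ is a measurable function of $(Y_{s_i},B^i)$, the variables $\bar\xi_i$ are independent and centered given $\Hc$. We have
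\begin{equation}\label{decomp}
X_t=m+S+R,
\end{equation}
where
\[
m=Y_t+\sum_{i=1}^N\EE[\xi_i\,|\,\Hc],\qquad S=\sum_{i=1}^N\bar\xi_i,\qquad R=\int_s^t(\sigma(X_u)-\sigma(Y_u))\,dW_u.
\]
Finally, put
\[
v_i=\EE[\bar\xi_i^2\,|\,\Hc],\qquad Q=\sum_{i=1}^N\EE[\bar\xi_i^4\,|\,\Hc].
\]
The increments of $W$ after time $t$ are independent of $\Fc_t$. Hence $m$, $v_i$, $Q$ and $\EE[R^2\,|\,\Hc]$ are measurable with respect to both $\Hc$ and $\Fc_t$.

\begin{lemma}\label{goodblock}
There exist $c_1\in(0,\infty)$ and an event $\Gamma\in\Hc\cap\Fc_t$ with $\PP(\Gamma)\ge c$ on which
\[
\EE[|S|\,|\,\Hc]\ge c_1\rho,\qquad\EE[S^2\,|\,\Hc]\le C\rho^2,\qquad Q\le C\rho^4/N,\qquad\EE[R^2\,|\,\Hc]\le C\kappa^\theta\rho^2.
\]
\end{lemma}

\begin{proof}
Since $Y_{s_i}$ is independent of $B^i$, Brownian scaling and Lemma~\ref{nondeg} give $\EE[v_i]\ge c\eps^{2+2\theta}$. The Burkholder--Davis--Gundy inequality gives $\EE[\xi_i^4]\le C\eps^{4+4\theta}$. So $\Lambda=\sum_iv_i=\EE[S^2\,|\,\Hc]$ satisfies
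\[
\EE[\Lambda]\ge c\rho^2,\qquad\Lambda^2\le NQ,\qquad\EE[NQ]\le C\rho^4.
\]
By the Paley--Zygmund inequality, $\Lambda\ge c\rho^2$ with probability at least $2c_2>0$.

Next, put $z=\eps^{-2}\sup_{u\in I}\EE[|X_u-Y_u|^2]$. The It\^o isometry yields $z\le C\kappa(z^\theta+1)$. This implies first $z\le C$ and then $z\le C\kappa$. Hence
\[
\EE[R^2]\le[\sigma]^2\tau(z\eps^2)^\theta\le C\kappa^\theta\rho^2.
\]
By Markov's inequality, the last two bounds in the lemma hold outside an event of probability at most $c_2$, provided that $C$ is large. Let $\Gamma$ be the event on which they hold and $\Lambda\ge c\rho^2$. On $\Gamma$ we have $\Lambda\le C\rho^2$ and $\EE[S^4\,|\,\Hc]\le3\Lambda^2+Q\le C\rho^4$. H\"older's inequality finally gives
\[
\EE[|S|\,|\,\Hc]\ge\Lambda^{3/2}\,\EE[S^4\,|\,\Hc]^{-1/2}\ge c_1\rho.\qedhere
\]
\end{proof}

Now fix a sequential method $\hX$. Say that it \emph{visits} a cell if one of its sites lies in the interior of that cell. Let $A_I\subset\{1,\dots,N\}$ be the set of visited cells of $I$. The next lemma is a version of the argument in~\cite{OS07}.

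\begin{lemma}\label{tree}
If $f$ is measurable with respect to $\Hc\vee\sigma(\hX)$ and $|f|\le1$, then
\[
\EE[fS\,|\,\Hc]\le\bigl(Q\,\EE[\#A_I\,|\,\Hc]\bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $\Hc^i=\Hc\vee\sigma(B^j,\,j\ne i)$. Then $\EE[\bar\xi_i\,|\,\Hc^i]=0$ and $\EE[\bar\xi_i^2\,|\,\Hc^i]=v_i$. The observation at any site outside the interior of cell $i$ is determined by $\Hc^i$. So the run of the method, up to and including its first choice of a site inside this cell, is $\Hc^i$-measurable. It follows that
\[
1_{\{i\in A_I\}},\qquad f1_{\{i\notin A_I\}},\qquad\bar\xi_j1_{\{i,j\in A_I,\ j\text{ is visited before }i\}}\quad(j\neq i)
\]
are $\Hc^i$-measurable, where the order refers to first visits. With $S'=\sum_{i\in A_I}\bar\xi_i$ we conclude that
\[
\EE[fS\,|\,\Hc]=\EE[fS'\,|\,\Hc],\qquad\EE[S'^2\,|\,\Hc]=\EE\Bigl[\sum_{i\in A_I}v_i\,\Big|\,\Hc\Bigr].
\]
Since $\sum_{i\in A_I}v_i\le(Q\,\#A_I)^{1/2}$, the claim follows from Jensen's inequality.
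\end{proof}

Put $d=c_1\rho/4$ and $F=\{|X_1-\hX|\ge D/4\}$. Define the $\Hc$-measurable event
\[
P_I=\Gamma\cap\bigl\{\varphi_{t,1}(m+d/2)-\varphi_{t,1}(m-d/2)\ge D/2\bigr\}.
\]
On $P_I$, the method must either visit many cells of $I$ or risk an error.

\begin{lemma}\label{block}
If $\kappa$ is small enough, then there exists $c_3\in(0,\infty)$ such that
\[
c_3\,\PP(P_I)\le\PP(F\cap P_I)+\frac1N\,\EE[\#A_I\,1_{P_I}].
\]
\end{lemma}

\begin{proof}
Let $z$ be the midpoint of the two values $\varphi_{t,1}(m\pm d/2)$. Put $f=1$ if $\hX>z$, and $f=-1$ otherwise.

Suppose that $P_I$ occurs, $F$ does not occur, $|S|\ge d$ and $|R|\le d/2$. If $S>0$, then $X_t\ge m+d/2$ by~\eqref{decomp}. Comparison gives $X_1\ge z+D/4$, and so $f=1$. In the same way, $S<0$ implies $f=-1$. Hence on $P_I$,
\[
fS\ge|S|-2d-2|S|\,1_{F\cup\{|R|>d/2\}}.
\]
Lemma~\ref{goodblock} and the Cauchy--Schwarz inequality show that on $P_I$,
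\[
\EE[fS\,|\,\Hc]\ge\frac{c_1\rho}2-C\rho\bigl(\PP(F\,|\,\Hc)^{1/2}+\kappa^{\theta/2}\bigr).
\]
On the other hand, Lemmas~\ref{goodblock} and~\ref{tree} bound the left hand side by $C\rho\,(\EE[\#A_I\,|\,\Hc]/N)^{1/4}$. Choose $\kappa$ such that $C\kappa^{\theta/2}\le c_1/4$. Then
\[
\PP(F\,|\,\Hc)+\frac1N\,\EE[\#A_I\,|\,\Hc]\ge c_3\quad\text{on }P_I,
\]
and it remains to integrate over $P_I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Fix $\kappa$ as in Lemma~\ref{block}, and so small that also $d\le\eps$ and $\kappa\le C_1/4$, with $C_1$ from Lemma~\ref{escape}. Constants may now depend on $\kappa$. Thus $d\asymp\eps$, $\tau\asymp\eps^\gamma$ and $N\asymp\eps^{-2\theta}$. Choose $D_0\le D_1$ with $\kappa D_0^{-2\theta}\ge1$ and $3C_1D_0^\gamma\le1$.

Consider the intervals $I=[t_I-\tau,t_I]$ with $t_I=1-j\tau$, where $j\in\N$ and $C_1D^\gamma\le j\tau\le2C_1D^\gamma$. They lie in $[0,1]$ and have disjoint interiors, and their number is of order $(D/\eps)^\gamma$. Put
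\[
Z=\sum_I1_{P_I}.
\]
Lemma~\ref{escape}(i), Lemma~\ref{goodblock} and the Markov property at $t_I$ give $\PP(P_I)\ge c\eps/D$. Since the gap of a pair is a martingale, we also have
\begin{equation}\label{pivup}
\PP(P_I\,|\,\Fc_{t_I})\le2d/D.
\end{equation}
Consequently, $\EE[Z]\asymp(\eps/D)^{1-\gamma}=(\eps/D)^a$.

Let $T_I$ be the time that the pair in the definition of $P_I$ takes to coalesce. If $t_J>t_I$, then $P_I$ implies the $\Fc_{t_J}$-measurable event $\{T_I>t_J-t_I\}$. By~\eqref{pivup} and Lemma~\ref{escape}(ii),
\[
\sum_{J:\,t_J>t_I}\PP(P_I\cap P_J)\le\frac{2d}D\cdot\frac{\EE[\min(T_I,2C_1D^\gamma)]}\tau\le\frac{C\eps}D.
\]
Summing over $I$ yields $\EE[Z^2]\le C\,\EE[Z]$.

By Lemma~\ref{block},
\begin{equation}\label{sum}
c_3\,\EE[Z]\le\EE[Z1_F]+\frac1N\sum_I\EE[\#A_I\,1_{P_I}].
\end{equation}
We have $\sum_I\#A_I\le\nu$. In case~(a), the sets $A_I$ are deterministic, so by~\eqref{pivup} the last term in~\eqref{sum} is at most $2\nu d/(DN)\le Cc_*(\eps/D)^a$. In case~(b), it is at most $\EE[\nu Z]/N\le Cc_*\EE[Z]$. In case~(c), it is at most $\EE[\nu]/N\le Cc_*(\eps/D)^a$.

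For small $c_*$, this term is therefore at most $c_3\EE[Z]/2$ in each case. The Cauchy--Schwarz inequality now gives
\[
\PP(F)\ge\frac{\EE[Z1_F]^2}{\EE[Z^2]}\ge c\,\EE[Z]\ge c\,(\eps/D)^a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm1} and~\ref{thm2}]
Apply Proposition~\ref{lower} with $D=D_0$. For $\Ac_n^{\non}$, $\Ac_n^{\mx}$ and $\Ac_n^{\av}$ we may take $\eps=cn^{-1/2}$, $\eps=cn^{-1/(2\theta)}$ and $\eps=cn^{-1}$, respectively, with a small constant $c$. Since $\EE[|X_1-\hX|^p]\ge(D/4)^p\,\PP(F)$, we obtain
\[
e_p^{\non}(n)\ge cn^{-a/(2p)},\qquad e_p^{\mx}(n)\ge cn^{-a/(2\theta p)},\qquad e_p^{\av}(n)\ge cn^{-a/p}.
\]
Case~(c) with $\eps=D=cn^{-1/(2\theta)}$ gives in addition $e_p^{\av}(n)\ge cn^{-1/(2\theta)}$. This proves the lower bounds in~\eqref{main}.

For Theorem~\ref{thm2}, apply case~(b) with $8D$ in place of $D$ and with $\eps=cn^{-1/(2\theta)}$, where $c$ is so small that $\eps\le8D$ and $n\le c_*\eps^{-2\theta}$.
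\end{proof}

\section*{APPENDIX}

\begin{lemma}\label{nondeg}
Let $\sigma\in\Sigma^\theta$ and let $B$ be a Brownian motion. For $y\in\R$ and $\eps\in(0,1]$ put
\[
g_{y,\eps}(x)=\eps^{-\theta}\bigl(\sigma(y+\eps\sigma(y)x)-\sigma(y)\bigr),\quad x\in\R.
\]
Then
\[
\inf_{y,\eps}\ \EE\Bigl[\operatorname{Var}\Bigl(\int_0^1g_{y,\eps}(B_u)\,dB_u\,\Big|\,B_1,\int_0^1B_u\,du\Bigr)\Bigr]>0.
\]
\end{lemma}

\begin{proof}
With suitable constants, all functions $g=g_{y,\eps}$ satisfy
\begin{equation}\label{class}
g(0)=0,\qquad|g(x)-g(x')|\le C|x-x'|^\theta,\qquad\osc_{[0,r]}g\ge cr^\theta\ \text{ for }r\le c.
\end{equation}
The set of functions satisfying~\eqref{class} is compact with respect to locally uniform convergence. By the It\^o isometry and dominated convergence, $g\mapsto\int_0^1g(B_u)\,dB_u$ is continuous from this set to $L^2$.

Put $A_u=\int_0^uB_v\,dv$. If the infimum were zero, there would thus be a function $g$ satisfying~\eqref{class} and a measurable $\Psi$ such that $\int_0^1g(B_u)\,dB_u=\Psi(B_1,A_1)$ almost surely. Let $p_u$ be the density of the non-degenerate Gaussian vector $(B_1-B_u,\int_u^1(B_v-B_u)\,dv)$. Conditioning on $(B_v)_{v\le u}$ gives $\int_0^ug(B_v)\,dB_v=\psi(u,B_u,A_u)$, where
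\[
\psi(u,x,x')=\int_{\R^2}\Psi(z)\,p_u\bigl(z-(x,x'+(1-u)x)\bigr)\,dz.
\]
We have $\Psi\in L^2(p_0(z)\,dz)$, and the covariance matrix of $p_u$ is dominated by that of $p_0$. The Cauchy--Schwarz inequality therefore justifies differentiation under the integral, and $\psi$ is smooth on $(0,1)\times\R^2$.

By the It\^o formula, $g(B_u)=\partial_x\psi(u,B_u,A_u)$ almost surely for almost all $u$. Since $(B_u,A_u)$ has a positive density, continuity yields $g=\partial_x\psi(1/2,\cdot,0)$. Hence $g$ is smooth. This contradicts the last condition in~\eqref{class}, because $\theta<1$.
\end{proof}

The remaining two lemmas use standard arguments and are included for completeness.

\begin{lemma}\label{generic}
The set $\Sigma^\theta$ is open and dense in $\{\sigma\in C_b^\theta(\R)\mid\inf\sigma>0\}$.
\end{lemma}

\begin{proof}
Openness follows from $\osc_{[y,y+r]}f\le[f]r^\theta$. For density we use the Faber--Schauder coefficients
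\[
c_{j,k}(f)=f\bigl((k+\tfrac12)2^{-j}\bigr)-\tfrac12\bigl(f(k2^{-j})+f((k+1)2^{-j})\bigr),\quad j\in\N_0,\ k\in\Z.
\]
Given $\sigma$, choose $s_{j,k}\in\{-1,1\}$ with $s_{j,k}c_{j,k}(\sigma)\ge0$, and put
\[
\psi(x)=\sum_{j\ge0}2^{-\theta j}\sum_{k\in\Z}s_{j,k}\max\bigl\{0,\,1-|2(2^jx-k)-1|\bigr\}.
\]
The $j$-th summand is bounded by $2^{-\theta j}$ and has Lipschitz constant at most $2\cdot2^{(1-\theta)j}$. Hence $\psi\in C_b^\theta(\R)$. Moreover, $c_{j,k}(\psi)=s_{j,k}2^{-\theta j}$, so that for every $\delta>0$,
\[
\osc_{[k2^{-j},(k+1)2^{-j}]}(\sigma+\delta\psi)\ge|c_{j,k}(\sigma+\delta\psi)|\ge\delta2^{-\theta j}.
\]
Every interval of length $r\le1$ contains a dyadic interval of length at least $r/4$. Thus $\sigma+\delta\psi\in\Sigma^\theta$ for all small $\delta>0$.
\end{proof}

\begin{lemma}\label{weier}
For every $\phi\in\R$, the function $f(x)=\sum_{j\ge1}2^{-\theta j}\cos(2^jx+\phi)$ belongs to $C_b^\theta(\R)$ and satisfies~\eqref{osc}.
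\end{lemma}

\begin{proof}
The $j$-th summand is bounded by $2^{-\theta j}$ and has Lipschitz constant $2^{(1-\theta)j}$, so $f\in C_b^\theta(\R)$. Choose a complex Schwartz function $\chi$ such that $\int\chi(u)e^{i\lambda u}\,du$ equals $1$ for $\lambda=1$ and vanishes for $\lambda\notin(1/2,2)$. Then for all $y\in\R$, $j\ge1$ and $L>0$,
\begin{align*}
\frac{2^{-\theta j}}2&=\Bigl|\int_\R\bigl(f(y+2^{-j}u)-f(y)\bigr)\chi(u)\,du\Bigr|\\
&\le\|\chi\|_{L^1}\osc_{[y-L2^{-j},\,y+L2^{-j}]}f+[f]\,2^{-\theta j}\int_{|u|>L}|u|^\theta|\chi(u)|\,du.
\end{align*}
For large $L$, the last term is at most $2^{-\theta j}/4$. This implies~\eqref{osc}.
\end{proof}

\end{document}
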